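\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[utf8]{inputenc}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqm}{\mathbb{F}_{q^m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vv}[1]{\mathbf{#1}}
\DeclareMathOperator{\Rk}{Rk}

\title{A short proof of the decoding theorem for\\ rank error-correcting pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Rank error-correcting pairs were defined by Mart\'inez-Pe\~nas and Pellikaan, who showed that a code with a $t$-rank error-correcting pair has minimum rank distance at least $2t+1$ and can be decoded efficiently up to rank $t$. In this paper, we prove this theorem for both types of pairs by one short argument with products of matrices, using neither shortened codes nor erasure decoding. Then we observe that, for codes that are linear over the extension field, both equations of the decoder are linear over that field. This justifies the cubic complexity bound for every extension degree.
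\end{abstract}

\section{Introduction}

Error-correcting pairs, due to Pellikaan \cite{pellikaan} and K\"otter \cite{kotter}, reduce the decoding of a linear code in the Hamming metric to two systems of linear equations. The first system yields a word that vanishes at the error positions, and the second uses this word to recover the codeword.

Mart\'inez-Pe\~nas and Pellikaan \cite{MP} carried the method over to the rank metric of Delsarte \cite{delsarte} and Gabidulin \cite{gabidulin}. They defined pairs of type I, for $\Fqm$-linear codes of length $n$, and pairs of type II, for $\Fq$-linear codes of $m\times n$ matrices. Their main result \cite[Theorems 1 and 2]{MP} says that either type gives a decoder, of complexity $O(n^3)$ over $\Fqm$ for type I and of polynomial complexity over $\Fq$ for type II.

The proof in \cite{MP} identifies the kernel of a syndrome map with a shortened code, describes that code through rank supports, and ends with an erasure-decoding result from earlier work. This is done once for each type. The version for Galois extensions of degree $N$ by Augot, Couvreur, Lavauzelle and Neri \cite[Theorem 35]{ACLN} also passes through a shortened code, and takes $O(N^7)$ operations in the base field.

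However, these intermediate objects can be avoided. Given a pair $(\cA,\cB)$ for $\cC$, we discard $\cB$ and work with the span $\cP$ of the matrices $AC^T$, where $A\in\cA$ and $C\in\cC$. A received word $R$ is decoded by solving $AR^T\in\cP$ for a nonzero $A\in\cA$, and then $XA^T=RA^T$ for $X\in\cC$. The proof of correctness takes a few lines and is the same for both types. For type I both equations are linear over $\Fqm$. This fills in a step of the complexity analysis in \cite{MP}, whose first system is in general linear only over $\Fq$ (Remark \ref{rem:linear}).

The two-step strategy is that of \cite{pellikaan,kotter,MP}, and our first equation is modelled on the key equation of Welch and Berlekamp \cite{WB}, adapted to Gabidulin codes by Loidreau \cite{loidreau}. In the Hamming metric, it is known that the product of $\cA$ and $\cC$ can take the place of $\cB$, and that pairs are an abstraction of the Welch--Berlekamp decoder \cite{hansen,CP}. For Gabidulin codes, Bombar and Couvreur \cite{BC} make a semilinear key equation linear by taking adjoints, which is the counterpart of the transposition used here.

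The paper is organized as follows. In Section 2, we recall the definitions and fix how operations are counted. In Section 3, we introduce $\cP$ and prove that the two equations decode. In Section 4, we count operations and obtain the theorem, for type I in Subsection 4.1 and for type II in Subsection 4.2. The proofs use only elementary linear algebra and one union bound.

\section{Preliminaries}

Let $q$ be a prime power, let $m,n,t$ be positive integers, and let $\alpha_1,\ldots,\alpha_m$ be a basis of $\Fqm$ over $\Fq$. Each row vector $\vv{x}\in\Fqm^\ell$ equals $(\alpha_1,\ldots,\alpha_m)X$ for a unique $X\in\Fq^{m\times\ell}$. We identify $\vv{x}$ with $X$, writing the same letter in bold or as a capital. If $P$ is a matrix over $\Fq$ with $\ell$ rows, then $\vv{x}P$ is identified with $XP$. The rank of $\vv{x}$ is $\Rk(X)$. For a linear code $\cD$, the least rank of a nonzero word is denoted by $d_R(\cD)$, with $d_R(\{0\})=\infty$.

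We write $\cD^\perp$ for the dual of an $\Fqm$-linear code under $\vv{x}\cdot\vv{y}=\sum_j x_jy_j$, and $\cD^*$ for the dual of an $\Fq$-linear matrix code under $\langle X,Y\rangle={\rm Tr}(XY^T)$. For $\vv{b}\in\Fqm^m$ and $\vv{y}\in\Fqm^n$, the product of \cite{MP} is $\vv{b}\star\vv{y}=\vv{b}Y\in\Fqm^n$. Associativity of the matrix product gives
\begin{equation}\label{eq:assoc}
(\vv{b}\star\vv{y})\cdot\vv{x}=\vv{b}\cdot(\vv{x}Y^T)
\qquad\textrm{and}\qquad
\langle BY,X\rangle=\langle B,XY^T\rangle .
\end{equation}

\begin{definition}[{\cite[Definitions 3 and 4]{MP}}]\label{def:pair}
Let $\cA,\cC\subseteq\Fqm^n$ and $\cB\subseteq\Fqm^m$ be $\Fqm$-linear codes. We call $(\cA,\cB)$ a \emph{$t$-rank error-correcting pair ($t$-RECP) of type I} for $\cC$ if:
\begin{enumerate}
\item $(\vv{b}\star\vv{a})\cdot\vv{c}=0$ for all $\vv{a}\in\cA$, $\vv{b}\in\cB$ and $\vv{c}\in\cC$.
\item $\dim_{\Fq}(\cA)>mt$, that is, $\dim_{\Fqm}(\cA)>t$.
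\item $d_R(\cB^\perp)>t$.
\item $d_R(\cA)+d_R(\cC)>n$.
\end{enumerate}
For a \emph{$t$-RECP of type II}, the codes $\cA,\cC\subseteq\Fq^{m\times n}$ and $\cB\subseteq\Fq^{m\times m}$ need only be $\Fq$-linear, and the conditions are $\langle BA,C\rangle=0$, $\dim_{\Fq}(\cA)>mt$, $d_R(\cB^*)>t$ and $d_R(\cA)+d_R(\cC)>n$, numbered in the same way.
\end{definition}

No cost model is spelled out in \cite{MP}, so we state one. Data that depend only on the codes are precomputed. An operation over $\Fqm$ is a field operation, or the evaluation of a fixed $\Fq$-linear map $\Fqm\to\Fqm$. The algorithm of \cite{MP} uses such evaluations too, since
\begin{equation}\label{eq:eval}
\vv{b}\star\vv{y}=(f(y_1),\ldots,f(y_n)),\qquad\textrm{where $f$ is $\Fq$-linear and } f(\alpha_i)=b_i .
\end{equation}
Like a schoolbook multiplication in $\Fqm$, one evaluation costs $O(m^2)$ operations in $\Fq$. Remark \ref{rem:cost} gives the count without this convention.

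\section{The product code and the decoding equations}

From now on, $(\cA,\cB)$ is a $t$-RECP of either type for $\cC$. Define the product code
$$ \cP=\langle\{AC^T\mid A\in\cA,\ C\in\cC\}\rangle_{\Fq}\subseteq\Fq^{m\times m}. $$
The next lemma is the only place where $\cB$ is used.

\begin{lemma}\label{lem:product}
It holds that $d_R(\cP)>t$. For a pair of type I, the code $\cP$ is $\Fqm$-linear.
\end{lemma}
\begin{proof}
By (\ref{eq:assoc}) and condition 1, every $CA^T$ lies in $\cB^\perp$ (type I) or in $\cB^*$ (type II). Hence so does the transpose of every element of $\cP$, and condition 3 gives $d_R(\cP)>t$. For type I, we have $\lambda(\vv{a}C^T)=(\lambda\vv{a})C^T\in\cP$ for all $\lambda\in\Fqm$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $R=C+E$, with $C\in\cC$ and $\Rk(E)\le t$. Then:
\begin{enumerate}
\item Some nonzero $A\in\cA$ satisfies $AR^T\in\cP$.
\item For every such $A$, the only $X\in\cC$ with $XA^T=RA^T$ is $X=C$.
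\end{enumerate}
In particular, $d_R(\cC)\ge 2t+1$.
\end{proposition}
\begin{proof}
For $A\in\cA$ we have $AC^T\in\cP$ and $\Rk(AE^T)\le t<d_R(\cP)$. Therefore
\begin{equation}\label{eq:key}
AR^T\in\cP\iff AE^T\in\cP\iff AE^T=0 .
\end{equation}
The last equality asks each of the $m$ rows of $A$ to be orthogonal to the row space of $E$. These are at most $mt$ linear equations over $\Fq$, so condition 2 gives item 1.

By (\ref{eq:key}), the equation in item 2 reads $(X-C)A^T=0$. It holds for $X=C$, and it implies $\Rk(X-C)+\Rk(A)\le n$, which condition 4 forbids for $X\ne C$.

Finally, a codeword $C$ of rank at most $2t$ is a difference $E'-E$ of matrices of rank at most $t$. Items 1 and 2, applied to $R=C+E=0+E'$, give $C=0$.
\end{proof}

\section{The decoding algorithms}

Proposition \ref{prop:key} is already a decoder, and it only remains to bound its cost.

\subsection{Working over the extension field}

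For type I, the two equations read $\vv{a}R^T\in\cP$ and $\vv{x}A^T=\vv{r}A^T$. They are $\Fqm$-linear in their unknowns $\vv{a}$ and $\vv{x}$, and each has at most $m$ scalar equations. The following count, of Gilbert--Varshamov type, reduces this number to $O(n)$. It is needed only when $m$ is much larger than $n$.

\begin{lemma}\label{lem:checks}
Let $s\ge1$, and let $\cD\subseteq\Fqm^m$ be $\Fqm$-linear with $d_R(\cD)>s$. There exist $2s$ vectors in $\cD^\perp$ such that no nonzero vector of rank at most $s$ is orthogonal to all of them.
\end{lemma}
\begin{proof}
Draw the vectors from $\cD^\perp$ uniformly and independently. A nonzero vector of rank at most $s$ is not in $\cD$, so it is orthogonal to all of them with probability $q^{-2ms}$. There are fewer than $q^{2ms}$ such vectors, since each is the product of an $m\times s$ matrix and an $s\times m$ matrix over $\Fq$. Hence some choice works.
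\end{proof}

\begin{theorem}[{\cite[Theorem 1]{MP}}]\label{thm:I}
A code $\cC\subseteq\Fqm^n$ with a $t$-RECP of type I has $d_R(\cC)\ge2t+1$, and there is an algorithm that corrects every error of rank at most $t$ in $O(n^3)$ operations over $\Fqm$.
\end{theorem}
\begin{proof}
The distance bound is in Proposition \ref{prop:key}. Fix the vectors $\vv{h}_1,\ldots,\vv{h}_{2t}$ given by Lemma \ref{lem:checks} for $\cD=\cP$ and $s=t$, and the vectors $\vv{g}_1,\ldots,\vv{g}_{2n}$ given by it for $\cD=\{0\}$ and $s=n$. On receiving $\vv{r}=\vv{c}+\vv{e}$, with $\vv{c}\in\cC$ and $\Rk(E)\le t$:
\begin{enumerate}
\item Find a nonzero $\vv{a}\in\cA$ with $(\vv{h}_i\star\vv{r})\cdot\vv{a}=0$ for all $i$.
\item Output the $\vv{x}\in\cC$ with $(\vv{g}_j\star\vv{a})\cdot(\vv{x}-\vv{r})=0$ for all $j$.
\end{enumerate}
By (\ref{eq:assoc}) and $\vv{h}_i\in\cP^\perp$, the left-hand sides are $\vv{h}_i\cdot(\vv{a}E^T)$ and $\vv{g}_j\cdot((\vv{x}-\vv{r})A^T)$. Since $\vv{a}E^T$ has rank at most $t$ and $(\vv{x}-\vv{r})A^T$ has rank at most $n$, the two systems are equivalent to $AE^T=0$ and $XA^T=RA^T$. By (\ref{eq:key}) and Proposition \ref{prop:key}, step 1 succeeds and step 2 outputs $\vv{c}$.

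Condition 2 gives $t<n$, so by (\ref{eq:eval}) the products $\star$ take $O(n^2)$ evaluations in total. In fixed bases of $\cA$ and $\cC$, each step is then a linear system over $\Fqm$ with at most $2n$ equations and $n$ unknowns, which is written down and solved in $O(n^3)$ field operations.
\end{proof}

\begin{remark}\label{rem:linear}
The first system in \cite{MP} is $(\vv{b}\star\vv{a})\cdot\vv{r}=0$, for $\vv{b}\in\cB$. There the unknown $\vv{a}$ is in the argument in which $\star$ is only $\Fq$-linear. For instance, $b_i=\alpha_i+\alpha_i^q$ gives $\sum_j(a_j+a_j^q)r_j=0$. So Gaussian elimination over $\Fqm$ does not apply to that system as it stands. Passing from $\cB$ to $\cP$ exchanges the places of $\vv{a}$ and $\vv{r}$.
\end{remark}

\begin{remark}\label{rem:cost}
If each evaluation in (\ref{eq:eval}) is instead charged as $O(m)$ field operations in $\Fqm$, performed on the coordinates of its argument, the total is $O(n^3+mn^2)$. This is still $O(n^3)$ when $m=O(n)$. In that range one may also skip Lemma \ref{lem:checks}, and take for the $\vv{h}_i$ a basis of $\cP^\perp$ and for the $\vv{g}_j$ a basis of $\Fqm^m$. For larger $m$ the precomputation can be done at random: by the proof of the lemma, $2s+1$ random vectors fail with probability less than $q^{-m}$.
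\end{remark}

\subsection{Working over the base field}

\begin{theorem}[{\cite[Theorem 2]{MP}}]\label{thm:II}
A code $\cC\subseteq\Fq^{m\times n}$ with a $t$-RECP of type II has $d_R(\cC)\ge2t+1$, and there is an algorithm that corrects every error of rank at most $t$ in a number of operations over $\Fq$ that is polynomial in $m$ and $n$.
\end{theorem}
\begin{proof}
Apply Proposition \ref{prop:key}. The code $\cP$ is spanned by the at most $(mn)^2$ products $AC^T$ of basis elements of $\cA$ and $\cC$, so its parity checks are found in polynomial time. Each of $AR^T\in\cP$ and $XA^T=RA^T$ is then a linear system over $\Fq$ with at most $m^2$ equations and $mn$ unknowns.
\end{proof}

\end{document}
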